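\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SpecS}{\operatorname{Spec}_{\mathrm{St}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title[Steklov-Isospectral Domains from a Quadratic Equation]
{Steklov-Isospectral Convex Plane Domains from a Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Hu, Shi, and Tang that
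the Steklov spectrum fails to determine a plane domain, even among
strictly convex real-analytic domains arbitrarily close to a disk.
The examples are new and centrally symmetric, and their conformal maps
are given by an explicit formula. Eigenfunctions are carried from one
domain to the other by summing over the two roots of a quadratic
equation. The proof uses no group theory, orbifolds, or existence
theorems for coverings or conformal maps.
\end{abstract}

\subjclass[2020]{Primary 58J53; Secondary 58J50, 30J10}

\keywords{Steklov spectrum, isospectral domains, transplantation,
finite Blaschke products, conformal mappings}

\maketitle

\section{Introduction}

Kac asked whether the Dirichlet eigenvalues of a plane domain
determine its shape \cite{Kac}. The counterexamples of Gordon, Webb,
and Wolpert \cite{GWW} rest on Sunada's method \cite{Sunada}, which
starts from two almost-conjugate subgroups of a finite group. The same
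question can be asked for the Steklov problem
\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_\nu u=\sigma u&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^2$ is a bounded connected open set with smooth
boundary and $\nu$ is the outward unit normal. Its eigenvalues are
nonnegative, have finite multiplicity, and tend to infinity, and its
eigenfunctions are smooth on $\overline\Omega$. Let $\SpecS(\Omega)$
be the list of eigenvalues, each repeated according to its
multiplicity. We refer to the surveys \cite{CGGS,GP} for background.

The early results on the inverse problem were rigidity theorems. By
the work of Edward \cite{Edward} and of Girouard, Parnovski,
Polterovich, and Sher \cite{GPPS}, a smooth plane domain with the
Steklov spectrum of a disk is a disk. For simply connected domains, a
conformal map turns the inverse problem into one about weights on the
unit circle; this point of view was developed by Jollivet and
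Sharafutdinov \cite{JS}. In the opposite direction, Gordon, Herbrich,
and Webb \cite{GHW} used Sunada's method to obtain Steklov-isospectral
surfaces, as well as plane domains that are isospectral for a mixed
Steklov--Neumann problem.

The first noncongruent plane domains with the same Steklov spectrum
were found by Hu, Shi, and Tang \cite{HST}. They apply the Riemann
existence theorem to the point and line actions of
$\operatorname{GL}(3,\mathbb F_2)$ to obtain two branched covers of
degree seven. An orbifold form of Sunada's theorem, removal of cone
points, and uniformization then yield two isospectral weights on the
circle. The Carath\'eodory kernel theorem shows that these weights are
nearly constant, and outer functions convert them into plane domains.
More recently, Ammari and Colbrook \cite{AC} used an explicit
correspondence between two polynomials of degree seven to construct
domains that are isospectral for a different operator, the
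Neumann--Poincar\'e operator. Our purpose is to prove the full theorem
of \cite{HST} by a smaller construction, which needs only basic
complex analysis and can be checked by hand.

\subsection{The inverse problem and the main theorem}

The question settled in \cite{HST} is due to Girouard and Polterovich
\cite[Open Problem~6]{GP}.

\begin{problem}
Can two noncongruent bounded plane domains have the same Steklov
eigenvalues with the same multiplicities?
\end{problem}

We regard the plane as $\C$, with open unit disk $\D$ and unit circle
$\T$. Two sets are congruent if a Euclidean isometry, of either
orientation, carries one onto the other. Convergence in
$C^\infty(\overline\D)$ is uniform convergence on $\overline\D$ of the
derivatives of every order. We keep the labels $P$ and $L$ of
\cite{HST}, although points and lines play no role here.

\begin{theorem}[Hu--Shi--Tang]
\label{thm:main}
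For some $\varepsilon_0>0$, there are bounded plane domains
$\Omega_{j,\varepsilon}$, indexed by $j\in\{P,L\}$ and
$0<\varepsilon<\varepsilon_0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\Omega_{j,\varepsilon}$ is simply connected, strictly
convex, and bounded by a real-analytic Jordan curve.
\item With multiplicities counted,
$\SpecS(\Omega_{P,\varepsilon})=\SpecS(\Omega_{L,\varepsilon})$.
\item The domains $\Omega_{j,\varepsilon}$ and
$\Omega_{k,\varepsilon'}$ are congruent only if
$(j,\varepsilon)=(k,\varepsilon')$, and no $\Omega_{j,\varepsilon}$ is
invariant under an orientation-reversing isometry.
\item Every $\Omega_{j,\varepsilon}$ has perimeter $2\pi$.
\item There are conformal bijections
$F_{j,\varepsilon}:\D\to\Omega_{j,\varepsilon}$, holomorphic on a
neighborhood of $\overline\D$, such that $F_{j,\varepsilon}(0)=0$,
$F_{j,\varepsilon}'(0)>0$, and $F_{j,\varepsilon}\to\id$ in
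$C^\infty(\overline\D)$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

The proof gives some additional information. The maps
$F_{j,\varepsilon}$ are written down in \eqref{eq:f} and \eqref{eq:F}.
They are odd, so the domains are centrally symmetric, and one may take
$\varepsilon_0=1/100$; see Remark~\ref{rem:explicit}.

\subsection{Proof strategy}

We begin with the ideas taken from earlier work. From \cite{HST} we
borrow the general plan, though none of the results: pull back a
boundary measure by two finite Blaschke products with the same
critical values, let those values tend to zero, and integrate a
zero-free holomorphic function whose boundary modulus is the resulting
weight. Transplantation of eigenfunctions goes back to Buser
\cite{Buser} and B\'erard \cite{Berard}, and in \cite{AC} it is
carried out by summing over the roots of a cubic equation. Our
quadratic equation is an analogue, for Blaschke products, of a factor
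in the identity
\[
T_4(z)+T_4(w)
=8\bigl(z^2+w^2-\tfrac12-\sqrt2\,zw\bigr)
  \bigl(z^2+w^2-\tfrac12+\sqrt2\,zw\bigr)
\]
of Davenport, Lewis, and Schinzel \cite{DLS} for the fourth Chebyshev
polynomial. The transplantation it defines is a relative of the
sum-and-difference transplantation for mixed Dirichlet--Neumann
problems \cite{JLNP,LPP}, which Parzanchevski and Band \cite{PB}
explained by representations of dihedral groups.

The first new ingredient is to give up Sunada's condition and to
transplant even and odd eigenfunctions by different maps. This lowers
the degree from seven to four. Take the double cover of the disk
branched over a point $a$, and then its double cover branched over one
preimage of a second point $a'$. The result is a disk with an
involution $z\mapsto-z$. The even part of its spectrum does not depend
on $a'$, while the odd part turns out to be unchanged when $a$ and
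$a'$ are interchanged. We put on the base circle a weight that is
invariant under multiplication by $\iu$, and compare
\[
(a,a')=(\varepsilon,\iu\varepsilon)
\qquad\text{with}\qquad
(a,a')=(\varepsilon,-\iu\varepsilon).
\]
The even spectra agree because $a$ is the same. The odd spectra agree
because multiplication by $\iu$ takes the second pair to the first one
in reverse order. The base weight is chosen without symmetry in the
real axis, which keeps the two examples from being mirror images.

The second ingredient is that these covers are compositions of
M\"obius maps and squares. Nothing has to be uniformized, and
convergence to the disk can be read from a formula. Central symmetry
then reduces noncongruence to a comparison of the zeros and
singularities of two explicit functions. The covers serve only as
motivation; the proof below works directly with the formulas.

\subsection{Organization of the paper}

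Section~\ref{sec:prelim} contains three general observations, on
normal derivatives, transplantation, and congruences.
Section~\ref{sec:proof} introduces the quadratic equation and the two
weights and proves Theorem~\ref{thm:main}.

\section{Analytic preliminaries}
\label{sec:prelim}

\subsection{Weighted eigenspaces and conformal maps}
\label{sec:weighted}

For a positive smooth function $\rho$ on $\T$ and $\sigma\ge0$, put
\[
E_\sigma(\rho)=
\{u\in C^\infty(\overline\D):
\Delta u=0\text{ in }\D,\
\partial_\nu u=\sigma\rho u\text{ on }\T\}.
\]
Suppose that $w$ is holomorphic near a point of $\T$, that $w'\ne0$,
and that $w$ locally maps $\D$ into a smooth domain and $\T$ into its
boundary. Since $w$ preserves angles and multiplies lengths by $|w'|$,
the chain rule gives
\begin{equation}
\partial_\nu(u\circ w)=|w'|\,(\partial_\nu u)\circ w.
\label{eq:chain}
\end{equation}
In particular, if $F$ is holomorphic and injective near
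$\overline\D$, then composition with $F$ identifies the Steklov
eigenspace of $F(\D)$ for the eigenvalue $\sigma$ with
$E_\sigma(|F'|)$.

\subsection{Transplantation along a quadratic equation}

Recall that a nonconstant finite Blaschke product $A$ satisfies
$A^{-1}(\D)=\D$ and $A^{-1}(\T)=\T$, and that $A'\ne0$ on $\T$. Roots
of quadratic equations are always listed with multiplicity.

\begin{proposition}
\label{prop:transplant}
Let $A$ and $\widetilde A$ be nonconstant finite Blaschke products,
let $h$ be a positive smooth function on $\T$, and put
$\rho=(h\circ A)|A'|$ and
$\widetilde\rho=(h\circ\widetilde A)|\widetilde A'|$.
Let $w_1(z),w_2(z)$ be the roots of a monic quadratic polynomial whose
coefficients are holomorphic in $z$ near $\overline\D$. Suppose that
the roots are distinct for $z\in\T$ and that
\begin{equation}
A(w_1(z))=A(w_2(z))=\widetilde A(z)
\qquad(z\in\overline\D).
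\label{eq:compatible}
\end{equation}
Then $u\mapsto u(w_1)+u(w_2)$ maps $E_\sigma(\rho)$ into
$E_\sigma(\widetilde\rho)$.
\end{proposition}

\begin{proof}
By \eqref{eq:compatible}, the roots lie in $\D$ when $z\in\D$ and on
$\T$ when $z\in\T$. The discriminant has no zero on $\T$, and hence
has finitely many zeros in $\D$. Away from these points the roots are
locally holomorphic. For $u\in E_\sigma(\rho)$, the continuous
function $v=u(w_1)+u(w_2)$ is therefore smooth up to $\T$ and harmonic
in $\D$ outside a finite set. Isolated singularities of bounded
harmonic functions are removable, so $v$ is harmonic in all of $\D$.

For either root $w$ near a point of $\T$, differentiating
\eqref{eq:compatible} gives $\rho(w)|w'|=\widetilde\rho>0$ on $\T$.
By \eqref{eq:chain},
\[
\partial_\nu(u\circ w)=\sigma\,|w'|\,\rho(w)\,u(w)
=\sigma\widetilde\rho\,u(w).
\]
Adding the identities for the two roots completes the proof.
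\end{proof}

\subsection{Congruences of centrally symmetric domains}

For a holomorphic function $G$, write $G^*(z)=\overline{G(\bar z)}$.

\begin{lemma}
\label{lem:congruence}
Let $F$ and $G$ be odd conformal maps of $\D$ onto bounded domains,
and let $J$ be a Euclidean isometry carrying $G(\D)$ onto $F(\D)$.
Then there are $\alpha,\beta\in\T$ such that $F(z)=\alpha G(\beta z)$
if $J$ preserves orientation, and $F(z)=\alpha G^*(\beta z)$ if $J$
reverses orientation.
\end{lemma}

\begin{proof}
Both domains have centroid $0$, so $J(z)=\alpha z$ or
$J(z)=\alpha\bar z$ with $\alpha\in\T$. Accordingly, $\alpha G$ or
$\alpha G^*$ maps $\D$ conformally onto $F(\D)$ and fixes $0$. By the
Schwarz lemma, this map differs from $F$ by a rotation of $\D$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Algebraic input}

For $0<r<1$, let
\[
\varphi_r(z)=\frac{r-z}{1-rz}.
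\]
This automorphism of $\D$ is its own inverse and exchanges $0$ and
$r$. Given $0<c<1$, put
\[
b(z)=\varphi_c(z^2),
\qquad
\kappa=(1-c^2)\sqrt{\frac2{1+c^2}},
\]
and consider the equation
\begin{equation}
z^2+w^2-c(1+z^2w^2)=\kappa zw.
\label{eq:quadratic}
\end{equation}
It is invariant under $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(-z,-w)$.
For $z\in\overline\D$, it is a quadratic equation in $w$ with leading
coefficient $1-cz^2\ne0$, and its roots satisfy
\begin{equation}
w_1+w_2=\frac{\kappa z}{1-cz^2},
\qquad
w_1w_2=-b(z).
\label{eq:vieta}
\end{equation}

\begin{lemma}
\label{lem:algebra}
For $z\in\overline\D$, the roots of \eqref{eq:quadratic} satisfy
\[
b(w_1)=-b(w_2),
\qquad
b(w_1)^2=b(w_2)^2=\varphi_{c^2}\bigl(b(z)^2\bigr).
\]
They lie in $\overline\D$, and they are distinct if $z\in\T$.
\end{lemma}

\begin{proof}
Put $X=b(z)$, so that $z^2=(c-X)/(1-cX)$ and
$1-cz^2=(1-c^2)/(1-cX)$. By \eqref{eq:vieta}, we have
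$w_1^2w_2^2=X^2$ and
\[
s:=w_1^2+w_2^2
=\frac{2(c-X)(1-cX)}{1+c^2}+2X
=\frac{2c(1+X^2)}{1+c^2}.
\]
Consequently,
\begin{gather*}
(1-cw_1^2)(1-cw_2^2)=1-cs+c^2X^2=\frac{1-c^2}{1+c^2}\,(1-c^2X^2),\\
(c-w_1^2)(c-w_2^2)=c^2-cs+X^2=\frac{1-c^2}{1+c^2}\,(X^2-c^2),\\
(c-w_1^2)(1-cw_2^2)+(c-w_2^2)(1-cw_1^2)=2c(1+X^2)-(1+c^2)s=0.
\end{gather*}
The first expression is nonzero because $|X|\le1$. Dividing the other
two by it gives $b(w_1)b(w_2)=-\varphi_{c^2}(X^2)$ and
$b(w_1)+b(w_2)=0$, which proves the identities. It follows that
$|b(w_1)|=|b(w_2)|\le1$, so the roots lie in $\overline\D$. If
$z\in\T$, then $b(w_1)$ and $b(w_2)$ are opposite points of $\T$, so
$w_1\ne w_2$.
\end{proof}

\subsection{Two isospectral weights}

Let $0<\varepsilon<1$. From now on, $c\in(0,1)$ and $\eta\in\T$ are
determined by
\begin{equation}
\eta c^2=\varphi_\varepsilon(\iu\varepsilon)
=\frac{\varepsilon(1-\iu)}{1-\iu\varepsilon^2}.
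\label{eq:parameters}
\end{equation}
Thus $c^4=2\varepsilon^2/(1+\varepsilon^4)$, so $c$ is a strictly
increasing function of $\varepsilon$ and tends to $0$ with
$\varepsilon$. The number $\eta$ is not real, since
$\varphi_\varepsilon(\eta c^2)=\iu\varepsilon$ is not real. Set
$\eta_P=\eta$ and $\eta_L=\bar\eta$, and for $j\in\{P,L\}$ define
\begin{equation}
A_j(z)=\bigl[\varphi_\varepsilon\bigl(\eta_jb(z)^2\bigr)\bigr]^4,
\qquad
\rho_j=\bigl|e^{\iu\varepsilon A_j}\bigr|\,|A_j'|
\quad\text{on }\T.
\label{eq:weights}
\end{equation}
Each $A_j$ is the fourth power of an even Blaschke product of degree
four. The weights are even, and they have the form required in
Proposition~\ref{prop:transplant}, with
$h(\xi)=|e^{\iu\varepsilon\xi}|$.

\begin{proposition}
\label{prop:isospectral}
For every $\sigma\ge0$, one has
$\dim E_\sigma(\rho_P)=\dim E_\sigma(\rho_L)$.
\end{proposition}

\begin{proof}
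Since $\rho_j$ is even, $E_\sigma(\rho_j)$ is the direct sum of its
subspaces $E_j^+$ and $E_j^-$ of even and odd functions. Let $(j,k)$
be either $(P,L)$ or $(L,P)$. It suffices to find linear injections
$E_j^+\to E_k^+$ and $E_j^-\to E_k^-$.

\emph{Even functions.}
Consider the equation $w^2=\varphi_c(\bar\eta_jb(z))$, or equivalently
$b(w)=\bar\eta_jb(z)$. Its roots $\pm w$ are distinct for $z\in\T$.
They satisfy $\eta_jb(w)^2=\eta_kb(z)^2$, and hence $A_j(w)=A_k(z)$.
An even function on $\overline\D$ can be written uniquely as $U\circ b$
with $U$ a function on $\overline\D$. By
Proposition~\ref{prop:transplant}, the assignment
\[
U(b(z))\longmapsto 2U(\bar\eta_jb(z))
\]
maps $E_j^+$ into $E_k^+$. It is injective because $b$ maps
$\overline\D$ onto itself.

\emph{Odd functions.}
We first note that
\begin{equation}
\varphi_\varepsilon\bigl(\eta\,\varphi_{c^2}(\xi)\bigr)
=\iu\,\varphi_\varepsilon(\bar\eta\xi).
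\label{eq:rotation}
\end{equation}
Indeed, by \eqref{eq:parameters} and its complex conjugate, both sides
send $0$ to $\iu\varepsilon$ and $c^2$ to $\varepsilon$, and two
holomorphic automorphisms of $\D$ that agree at two points are equal.
Put $\xi=b(z)^2$ in \eqref{eq:rotation}, use Lemma~\ref{lem:algebra},
and take fourth powers. This gives $A_P(w)=A_L(z)$ whenever
$z,w\in\overline\D$ satisfy \eqref{eq:quadratic}. That equation is
symmetric, so also $A_L(w)=A_P(z)$.

For a function $u$ on $\overline\D$, let
\[
(Tu)(z)=u(w_1)+u(w_2),
\]
where $w_1,w_2$ are the roots of \eqref{eq:quadratic} over $z$. The
roots over $-z$ are $-w_1,-w_2$, so $T$ preserves oddness. By
Proposition~\ref{prop:transplant}, $T$ maps $E_j^-$ into $E_k^-$.

To see that this map is injective, fix $z\in\overline\D\setminus\{0\}$
and $m\in\{1,2\}$. By symmetry, one root over $w_m$ is $z$. By
\eqref{eq:vieta}, the other is $z_m=-b(w_m)/z$.
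Lemma~\ref{lem:algebra} gives $z_2=-z_1$, so for odd $u$
\[
(T^2u)(z)=2u(z)+u(z_1)+u(z_2)=2u(z).
\]
Hence $Tu=0$ implies $u=0$.
\end{proof}

\subsection{Euclidean realization}

Define
\begin{equation}
f_{j,\varepsilon}(z)
=\frac{\exp\bigl(\iu\varepsilon A_j(z)\bigr)}
{(1-cz^2)^2\,\bigl(1-\varepsilon\eta_jb(z)^2\bigr)^2}.
\label{eq:f}
\end{equation}
This function is even, and it is holomorphic and zero-free near
$\overline\D$. Since $|\varphi_r'(\xi)|=(1-r^2)/|1-r\xi|^2$, the chain
rule applied to \eqref{eq:weights} gives
\[
\rho_j=16(1-\varepsilon^2)(1-c^2)\,|f_{j,\varepsilon}|
\quad\text{on }\T.
\]
The map $A_j$ covers $\T$ sixteen times, so
$\int_\T\rho_j\dd s=16\int_\T h\dd s$. Therefore
$\ell_\varepsilon=\int_\T|f_{j,\varepsilon}|\dd s$ does not depend on
$j$. Set
\begin{equation}
F_{j,\varepsilon}(z)
=\frac{2\pi}{\ell_\varepsilon}\,
\frac{|f_{j,\varepsilon}(0)|}{f_{j,\varepsilon}(0)}
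\int_0^z f_{j,\varepsilon}(\zeta)\dd\zeta,
\qquad
\Omega_{j,\varepsilon}=F_{j,\varepsilon}(\D).
\label{eq:F}
\end{equation}
Then $F_{j,\varepsilon}$ is odd and $F_{j,\varepsilon}'(0)>0$.

Let $\varepsilon\to0$. Then $c\to0$, so $b$ and $A_j$ are eventually
holomorphic and uniformly bounded on $|z|\le2$. By \eqref{eq:f},
$f_{j,\varepsilon}\to1$ uniformly on that disk, and hence so does
$F_{j,\varepsilon}'$. Cauchy's estimates give
$F_{j,\varepsilon}\to\id$ in $C^\infty(\overline\D)$. We may thus
choose $\varepsilon_0\in(0,1)$ so that, for
$0<\varepsilon<\varepsilon_0$, both maps $F=F_{j,\varepsilon}$ are
holomorphic on $|z|<2$ and satisfy
\[
\operatorname{Re}F'>0\quad\text{on }|z|<2,
\qquad
\operatorname{Re}\Bigl(1+\frac{zF''}{F'}\Bigr)>0\quad\text{on }\T.
\]
Each difference quotient of $F$ is an average of $F'$ over a segment,
so the first inequality makes $F$ injective on $|z|<2$. Hence
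$\Omega_{j,\varepsilon}$ is simply connected and is bounded by the
real-analytic Jordan curve $F(\T)$. The curvature of this curve is
$\operatorname{Re}(1+zF''/F')/|F'|>0$, so the domain is strictly
convex. This proves (i) and (v).

The perimeter is $\int_\T|F_{j,\varepsilon}'|\dd s=2\pi$, which is
(iv). Finally, $|F_{j,\varepsilon}'|=K\rho_j$ on $\T$, with a constant
$K>0$ independent of $j$. By Section~\ref{sec:weighted}, the
multiplicity of $\sigma$ in $\SpecS(\Omega_{j,\varepsilon})$ is
$\dim E_{K\sigma}(\rho_j)$. Thus (ii) follows from
Proposition~\ref{prop:isospectral}.

\subsection{Noncongruence}

We first read off the singularities and zeros of $f_{j,\varepsilon}$
in $\C$. The equation
\begin{equation}
b(z)^2=\frac1{\varepsilon\eta_j}
\label{eq:singular}
\end{equation}
has a nonempty finite set of solutions in $\C$, because $b^2$ is a
nonconstant rational function whose value at infinity is real. These
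solutions are the poles of $A_j$, so they are essential singularities
of $f_{j,\varepsilon}$. Everywhere else $A_j$ is holomorphic, and so is
\[
f_{j,\varepsilon}(z)
=\frac{(1-cz^2)^2\exp\bigl(\iu\varepsilon A_j(z)\bigr)}
{\bigl[(1-cz^2)^2-\varepsilon\eta_j(c-z^2)^2\bigr]^2},
\]
since the denominator vanishes only at the solutions of
\eqref{eq:singular}. The zeros of $f_{j,\varepsilon}$ are therefore
exactly the two solutions of $cz^2=1$.

Suppose that an isometry $J$ carries $\Omega_{k,\varepsilon'}$ onto
$\Omega_{j,\varepsilon}$. Differentiating the relation in
Lemma~\ref{lem:congruence} gives
\[
f_{j,\varepsilon}(z)=C\,g(\beta z),
\qquad C\ne0,\quad\beta\in\T,
\]
where $g=f_{k,\varepsilon'}$ if $J$ preserves orientation and
$g=f_{k,\varepsilon'}^*$ otherwise. By the identity theorem, this
relation holds on $\C$ outside a finite set, so its two sides have the
same essential singularities and the same zeros. Let $c'$ be the
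parameter attached to $\varepsilon'$ by \eqref{eq:parameters}.
Comparing zeros gives $c=c'\beta^2$. Hence $c=c'$ and $\beta=\pm1$.
It follows that $\varepsilon=\varepsilon'$ and, since $g$ is even,
that $f_{j,\varepsilon}=Cg$.

If $J$ preserves orientation, comparing singularities by means of
\eqref{eq:singular} gives $\eta_j=\eta_k$. As $\eta$ is not real, this
means that $j=k$.

If $J$ reverses orientation, then, since $b^*=b$, the same comparison
gives $\eta_j=\bar\eta_k$. Thus $A_k^*=A_j$, and \eqref{eq:f} yields
\[
C=\frac{f_{j,\varepsilon}}{f_{k,\varepsilon}^*}
=\exp(2\iu\varepsilon A_j).
\]
This is impossible because $A_j$ is not constant. No
orientation-reversing isometry therefore carries a domain of the
family onto itself or onto another one. This proves (iii) and
completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
\label{rem:explicit}
One may take $\varepsilon_0=1/100$. For $\varepsilon\le1/100$ we have
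$c<1/8$. On $\T$, this gives $|b'|\le2(1+c)/(1-c)<3$ and
$|A_j'|\le8|b'|(1+\varepsilon)/(1-\varepsilon)<25$. By \eqref{eq:f},
the map $F=F_{j,\varepsilon}$ satisfies
\[
\Bigl|\frac{F''}{F'}\Bigr|
\le\varepsilon|A_j'|+\frac{4c}{1-c}
+\frac{4\varepsilon|b'|}{1-\varepsilon}
<\frac14+\frac47+\frac18<1
\quad\text{on }\T.
\]
By the maximum principle and continuity,
$\operatorname{Re}(1+zF''/F')>0$ on a disk $|z|<R$ with $R>1$ on which
$F'\ne0$. A holomorphic function with these two properties maps that
disk injectively onto a convex domain \cite[Theorem~2.11]{Duren}.
Injectivity near $\overline\D$ and positive boundary curvature were
the only properties for which $\varepsilon$ had to be small.
\end{remark}

\end{document}
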